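\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\dRL}{{^{RL}\partial_t^\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Uniqueness and global attraction of the fundamental solutions\\ of the time-fractional Porous-Medium Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_t^\alpha u+(-\Delta)^s u^m=0$ in $\Rd$, with $0<\alpha<1$, $0<s\le1$ and $m>0$. We prove that nonnegative very weak solutions with a finite measure as initial datum are unique, and we characterize the measures for which a solution exists. A Dirac mass is admissible exactly when $m>m_c=(d-2s)_+/d$. The resulting solution is self-similar and attracts every solution of the same mass. For compactly supported data we obtain an algebraic rate of convergence, whose exponent is optimal in an explicit range of parameters. When $s=1$ the attractors are the solutions of G\'omez-Castro, P\l ociniczak and V\'azquez, and our results answer several questions raised by these authors.
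\end{abstract}

\section{Introduction and main results}

We consider nonnegative solutions of the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t^\alpha u+(-\Delta)^s u^m=0\quad\text{for } t>0,\ x\in\Rd,\qquad u(0,\cdot)=\mu .
\end{equation}
Throughout, $d\ge1$, $\alpha\in(0,1)$, $s\in(0,1]$, $m>0$, and $\mu$ is a finite nonnegative measure of mass $M>0$. The time derivative is that of Caputo,
\[
\partial_t^\alpha u=I_{1-\alpha}\partial_tu,\qquad (I_\beta f)(t)=\frac1{\Gamma(\beta)}\int_0^t(t-r)^{\beta-1}f(r)\,dr,
\]
and $\dRL=\frac d{dt}I_{1-\alpha}$ is that of Riemann and Liouville. A solution with $\mu=M\delta_0$ is called \emph{fundamental}. If $m>m_c:=(d-2s)_+/d$, the equation and the mass are preserved by the scaling
\begin{equation}\label{eq:scaling}
u^{\lambda}(t,x)=\lambda^au(\lambda t,\lambda^bx),\qquad b=\frac{\alpha}{2s+d(m-1)}>0,\quad a=db .
\end{equation}
We ask whether fundamental solutions exist, whether they are unique, and whether they describe the other solutions for large times.

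\medskip

For $\alpha=s=1$ the answers are classical, see \cite{V07}. The fundamental solutions are those of Barenblatt, and they are attractors \cite{FK}. Pierre \cite{Pi82} proved uniqueness with measure data for $m\ge1$, among solutions that are bounded for positive times. For $m\le m_c$ there is no fundamental solution \cite{BF}, and the admissible measures are described in \cite{Pi87}. For $\alpha=1$ and $s<1$, fundamental solutions and their attraction are due to V\'azquez \cite{V14}, and measure data are treated in \cite{GMP}.

\medskip

For $\alpha<1$ the linear case $m=1$ is understood through representation formulas \cite{KSZ,CQW}. Most nonlinear results concern bounded domains \cite{WWZ,SW,BGI}, where Kametaka \cite{Ka} has recently identified the large-time profile. In the whole space, Kametaka and Kawakami \cite{KK} developed a theory of existence, uniqueness and contraction for $s=1$ and data in $L^1$. It does not include singular measures.

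\medskip

Our starting point is the work of G\'omez-Castro, P\l ociniczak and V\'azquez \cite{GPV}, which extends the one-dimensional results of \cite{COPS}. For $s=1$ and $m>m_c$, their main theorem provides a self-similar fundamental solution $t^{-a}U(t^{-b}|x|)$ and determines its singularity at the origin. The profile is obtained from the integral equation
\begin{equation}\label{eq:profile}
U(z)^m=\frac1{\Gamma(1-\alpha)}\int_z^\infty r\,U(r)\int_{z/r}^1(1-\sigma^{1/b})^{-\alpha}\sigma^{1-d}\,d\sigma\,dr .
\end{equation}
They prove that the mass determines the profile if $m\ge1$, and that the fundamental solution is unique if $m=1$. They list as open the uniqueness of profiles for $m<1$, the uniqueness of weak solutions with Dirac data, the attraction of general solutions, the range $m<m_c$, and the nonlinear problem with $s<1$.

\paragraph{Outline of main results.} We address these five questions by working with the Cauchy problem instead of the profile equation.
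\begin{itemize}
\item \textbf{Uniqueness} of very weak solutions for every finite measure and every $m>0$.
\item \textbf{Existence} under a necessary and sufficient condition on $\mu$, which always holds if $m>m_c$.
\item \textbf{Fundamental solutions} exist if and only if $m>m_c$, for every $s\in(0,1]$. They are self-similar, and we find their sharp behaviour at the origin.
\item \textbf{Uniqueness of profiles} solving \eqref{eq:profile} for $m_c<m<1$.
\item \textbf{Global attraction} for $m>m_c$, with a \textbf{rate} for compactly supported data.
\item \textbf{Behaviour on bounded sets} as $t\to\infty$ for $d>2s$ and every $m>0$.
\end{itemize}

\paragraph{Notation.} We put
\[
L=(-\Delta)^s,\qquad Q_T=(0,T)\times\Rd,\qquad q=\max\{1,1/m\},\qquad g(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)} .
\]
The norm of $L^r(\Rd)$ is $\|\cdot\|_r$, and $\|\nu\|$ is the total variation of a measure. Convolution is denoted by $*$ in space and by $\star$ in time. Functions of time are extended by zero to $t<0$. We identify radial functions with their profiles, and read $1/m_c=\infty$ if $m_c=0$. Constants may always depend on $d,\alpha,s,m$. The fundamental solution of $L$, which satisfies $LE=\delta_0$ (see \cite{Bu} for $s<1$), is
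\[
E(x)=\frac{\Gamma(\frac d2-s)}{4^s\pi^{d/2}\Gamma(s)}|x|^{2s-d}\quad\text{if } d\ne2s,\qquad E(x)=-\frac{\log|x|}{d\pi}\quad\text{if } d=2s .
\]

\subsection{The notion of solution}
Given $u\ge0$ we always write $v=u^m$ and $P=I_\alpha v$, with the same indices as $u$. We call $u\ge0$ a \emph{solution in $Q_T$ with datum $\mu$} if $u\in L^1(Q_T)$, $v\in L^q(Q_T)$, and
\begin{equation}\label{eq:weak}
u(t)+LP(t)=\mu\quad\text{in }\mathcal D'(\Rd),\quad\text{for a.e. } t\in(0,T).
\end{equation}
It is \emph{global} if this holds for all $T$. For $m\le1$ the condition on $v$ follows from $u\in L^1(Q_T)$. In Section~\ref{sec:weak} we check that \eqref{eq:weak} is the very weak formulation used in \cite{GPV}. No symmetry, boundedness, finite energy or time regularity is assumed.

\subsection{Fundamental solutions}
The following result strengthens \cite[Theorem 1.1]{GPV} and extends it to $s<1$.

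\begin{theorem}\label{thm:fundamental}
If $m\le m_c$, there is no solution with datum $M\delta_0$ in any $Q_T$. If $m>m_c$, there is a global solution $u_M$ with this datum, and it is the only solution in each $Q_T$. It has the following properties.
\begin{enumerate}
\item Self-similarity: $u_M(t,x)=t^{-a}U_M(t^{-b}|x|)$, where $U_M$ is continuous and non-increasing on $(0,\infty)$ and has mass $M$.
\item Behaviour at the origin: $LU_M^m-\frac{M}{\Gamma(1-\alpha)}\delta_0\in L^1(\Rd)$. If $d<2s$, then $U_M$ is bounded. If $d\ge2s$, then
\begin{equation}\label{eq:origin}
\lim_{z\to0^+}\frac{U_M(z)^m}{E(z)}=\frac M{\Gamma(1-\alpha)} .
\end{equation}
\item If $s=1$, then $U_M$ is the profile constructed in \cite{GPV}. If moreover $m<1$, it is the only nonnegative solution of \eqref{eq:profile} with mass $M$.
\end{enumerate}
\end{theorem}

We deduce this in Section~\ref{sec:fundamental} from the next two theorems.

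\subsection{The Cauchy problem with measure data}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
For every $m>0$, $T>0$ and $\mu$, there is at most one solution in $Q_T$ with datum $\mu$.
\end{theorem}

\begin{remark}
From Pierre \cite{Pi82} we take the idea of comparing potentials after a shift in time, a route suggested in \cite{GPV}. His argument restarts the equation at a positive time, when the solution is bounded. Here the memory prevents a restart, and by \eqref{eq:origin} the solution may stay unbounded forever. We replace this step with an integral maximum principle, Lemma~\ref{lem:abp}, which uses the equation only on the set where the comparison fails. A barrier keeps this set away from the points where the potential of $\mu$ is large.
\end{remark}

\begin{theorem}[Existence and stability]\label{thm:existence}
A solution with datum $\mu$ exists in some $Q_T$ if and only if
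\begin{equation}\label{eq:admissible}
\mu=f+LH\qquad\text{for some } f\in L^1(\Rd),\ H\in L^q(\Rd).
\end{equation}
The solution is then global and belongs to $C((0,\infty);L^1(\Rd))$. Moreover, for all $t>0$:
\begin{enumerate}
\item Two solutions satisfy $\|(u(t)-\tilde u(t))_+\|_1\le\|(\mu-\tilde\mu)_+\|$.
\item If $m\ge m_c$, then $\|u(t)\|_1=M$.
\item If $m>m_c$, every $\mu$ satisfies \eqref{eq:admissible}, and
\begin{equation}\label{eq:smoothing}
\|u(t)\|_p\le C(M,p)\,t^{-a(1-1/p)}\qquad\text{for } 1\le p<m/m_c .
\end{equation}
If also $\mu_n\to\mu$ narrowly, that is, against bounded continuous functions, then $u_n(t)\to u(t)$ in $L^p(\Rd)$ for these $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:admissible} does not involve $\alpha$. For $s=1$ and $m<1$ it is the decomposition that appears in the work of Baras and Pierre \cite{BP} on $-\Delta w+w^{1/m}=\mu$. For $s=1$ and $\mu\in L^1$, existence and contraction are in \cite{KK}, as is mass conservation for $m_c\le m<1$.
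\end{remark}

\subsection{Large-time behaviour}

\begin{theorem}[Global attraction]\label{thm:attraction}
Let $m>m_c$, let $u$ be the solution with datum $\mu$, and put $\gamma_*=\min\{b,\alpha/m\}$.
\begin{enumerate}
\item For $1\le p<m/m_c$ we have $\displaystyle\lim_{t\to\infty}t^{a(1-1/p)}\|u(t)-u_M(t)\|_p=0$.
\item If $\mu$ has compact support and $0<\gamma<\min\{\gamma_*,1-\alpha\}$, then
\[
\|u(t)-u_M(t)\|_1\le C(\mu,\gamma)\,t^{-\gamma}\qquad\text{for all } t>0 .
\]
\item If $\mu=M\delta_{x_0}$ with $x_0\ne0$, then $\|u(t)-u_M(t)\|_1\ge c\,t^{-\gamma_*}$ for large $t$, with $c>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus $\gamma_*$ is the optimal exponent whenever $\gamma_*\le1-\alpha$. For $s=1$ and $m\ge1$ we have $\gamma_*=b$, and this condition reads
\[
\alpha\le\frac{2+d(m-1)}{3+d(m-1)},
\]
which includes all $\alpha\le2/3$. When $d\ge2s$ the range of $p$ cannot be enlarged, because $U_M\notin L^{m/m_c}$ by \eqref{eq:origin}.
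\end{remark}

At the scale $|x|\sim t^b$ the solution remembers only the mass of its datum. On bounded sets it remembers the whole datum, also when $m\le m_c$.

\begin{theorem}[Bounded sets]\label{thm:inner}
Let $d>2s$ and $m>0$, and let $u$ be a global solution with datum $\mu$. Then
\[
t^\alpha u(t)^m\to\frac{E*\mu}{\Gamma(1-\alpha)}\quad\text{in } L^1_{loc}(\Rd)\text{ as } t\to\infty .
\]
\end{theorem}

Limits of this kind were known for $m=1$ \cite{CQW}, in bounded domains \cite{Ka}, and for the self-similar solutions of \cite{GPV}.

\section{Weak formulation and kernels}

\subsection{The very weak formulation}\label{sec:weak}
The formulation of \cite{GPV}, written for general $s$ and $\mu$, requires
\begin{equation}\label{eq:veryweak}
\iint_{Q_T}\big[u(t,x)\,\dRL\varphi(T-t,x)+v(t,x)L\varphi(T-t,x)\big]\,dx\,dt=\int_\Rd I_{1-\alpha}\varphi(T,x)\,d\mu(x)
\end{equation}
for all $\varphi\in C_c^\infty([0,T]\times\Rd)$. Take $\varphi=\zeta(t)\psi(x)$ with $\zeta(0)=0$, and put $y=\int u\psi\,dx-\int\psi\,d\mu$ and $z=\int vL\psi\,dx$. Then \eqref{eq:veryweak} becomes $((g\star y+1\star z)\star\zeta')(T)=0$. Since $\zeta'$ is arbitrary, $I_{1-\alpha}(y+I_\alpha z)=0$. Hence $y+I_\alpha z=0$, which is \eqref{eq:weak}. Conversely, test \eqref{eq:weak} with $\dRL\varphi(T-t,\cdot)$, integrate in $t$, and use $I_\alpha\dRL\varphi=\varphi$ to obtain \eqref{eq:veryweak}.

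\subsection{Kernels in space}
Let $p_\tau$ be the kernel of $e^{-\tau L}$. It is a smooth, bounded, radially non-increasing probability density, and $p_\tau(x)=\tau^{-d/2s}p_1(\tau^{-1/2s}x)$. Define
\[
G_\tau=\int_0^\tau p_r\,dr,\qquad G=G_1,\qquad \rho_\eps=\frac{G_\eps}{\eps},\qquad L_\eps Z=\frac{Z-p_\eps*Z}{\eps}.
\]
Then $LG_\tau=\delta_0-p_\tau$. The $\rho_\eps$ are dilations of the probability density $G$, so they form an approximate identity. Since $\|p_\tau\|_r=C\tau^{-\frac d{2s}(1-1/r)}$, we have $G\in L^r$ for $1\le r<1/m_c$, and $G\in L^\infty$ if $d<2s$.

If $d\ge2s$, then $G/E\to1$ at the origin. Indeed, for $d>2s$ we have $G_\tau\uparrow E$ as $\tau\to\infty$ and $E-G$ is bounded. For $d=2s$ we have $G(x)=2s\int_{|x|}^\infty p_1(r)\,dr/r$ and $2sp_1(0)=1/(d\pi)$.

\begin{lemma}\label{lem:space}
Let $Z\in L^1(\Rd)+L^q(\Rd)$, and assume that $\nu=LZ$ is a finite signed measure. Then, for all $\tau>0$,
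\begin{equation}\label{eq:parametrix}
Z=G_\tau*\nu+p_\tau*Z,\qquad\text{that is,}\qquad L_\tau Z=\rho_\tau*\nu .
\end{equation}
If $d>2s$, then $Z=E*\nu$. If $\nu\in L^1$, we have Kato's inequality
\begin{equation}\label{eq:kato}
\int_{\{Z>k\}}LZ\,dx\ge0\qquad\text{for all } k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $L$ is bounded from $W^{2,r}$ to $L^r$ for $1\le r\le\infty$. By truncation, we may therefore test $LZ=\nu$ with $G_\tau*\psi$ for $\psi\in C_c^\infty$. This gives \eqref{eq:parametrix}, and $\tau\to\infty$ gives the second claim.

For $k>0$ we have $(Z-k)_+\in L^1$ and $\one_{\{Z>k\}}L_\eps Z\ge L_\eps(Z-k)_+$. The right-hand side has integral zero, and $L_\eps Z\to LZ$ in $L^1$. This proves \eqref{eq:kato} for $k>0$, and we let $k\downarrow0$.
\end{proof}

\subsection{Kernels in time}
Let $\pi_\eps$ be the one-sided stable density, that is, the bounded positive probability density on $(0,\infty)$ with Laplace transform $e^{-\eps\lambda^\alpha}$; see \cite{Sa}. Define
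\[
k_\eps=\frac1\eps\int_0^\eps\pi_r\,dr,\qquad D_\eps f=\frac{f-\pi_\eps\star f}{\eps},\qquad g_\eps(t)=D_\eps1(t)=\frac1\eps\int_t^\infty\pi_\eps .
\]
By scaling, $\pi_\eps$ and $k_\eps$ are approximate identities as $\eps\to0$. We have
\begin{equation}\label{eq:time}
D_\eps I_\alpha f=I_\alpha D_\eps f=k_\eps\star f,\qquad g(t)\int_0^tk_\eps\le g_\eps(t)\le2t^{-\alpha}.
\end{equation}
The identities follow by Laplace transform. Since $1=I_\alpha g$, they give $g_\eps=k_\eps\star g$ and hence the lower bound. The upper bound follows from $\one_{\{r>t\}}\le2(1-e^{-r/t})$.

For more regular functions we use the Marchaud form of $\dRL$,
\begin{equation}\label{eq:marchaud}
Df(t)=g(t)\Big[f(t)+\alpha\int_0^1\frac{f(t)-f(\sigma t)}{(1-\sigma)^{1+\alpha}}\,d\sigma\Big].
\end{equation}

\begin{lemma}\label{lem:marchaud}
Let $N(t)=N_0+N_1t^{-\gamma}$, with $N_0,N_1\ge0$ and $0\le\gamma<1-\alpha$. Let $f$ take values in a Banach space and satisfy
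\[
\|f(t)\|\le N(t),\qquad \|f(t)-f(r)\|\le\int_r^tN(\tau)\frac{d\tau}\tau\qquad\text{for } 0<r<t.
\]
Then $Df$ is continuous on $(0,\infty)$ and $\|Df(t)\|\le C(\gamma)t^{-\alpha}N(t)$. Moreover, $\int_0^tDf=I_{1-\alpha}f(t)$ and $I_\alpha Df=f$.
\end{lemma}

\begin{proof}
The bound and the continuity follow from \eqref{eq:marchaud} and dominated convergence. For the Lipschitz kernel $\bar g=\min\{g,n\}$ we have
\[
(\bar g\star f)'(t)=\bar g(t)f(t)+\int_0^t\big(f(t)-f(r)\big)|\bar g'(t-r)|\,dr .
\]
Integrating and letting $n\to\infty$ gives $\int_0^tDf=I_{1-\alpha}f(t)$. Applying $I_\alpha$ and differentiating gives the last claim.
\end{proof}

\section{Bounded data}

The next lemma belongs to the theory of Volterra equations with accretive operators \cite{Gr}; see \cite{KK} for $s=1$. We give a direct proof covering all $s$. It uses approximation by operators of order zero, in the spirit of \cite{dTEJ}.

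\begin{lemma}\label{lem:bounded}
For $0\le u_0\in L^1\cap L^\infty$ there is a global solution with $u\le\|u_0\|_\infty$ and $\|u(t)\|_1\le\|u_0\|_1$ for a.e.\ $t$. It is radially non-increasing if $u_0$ is. For two such data, the solutions can be chosen so that
\begin{equation}\label{eq:contraction}
\|(u(t)-\tilde u(t))_+\|_1\le\|(u_0-\tilde u_0)_+\|_1\qquad\text{for a.e. } t .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{The approximate problem.} Let $\Phi(r)=r+r^m$. Starting from $w_0=0$, define
\[
\Phi(w_{n+1})=\pi_\eps\star w_n+p_\eps*w_n^m+\eps g_\eps u_0 .
\]
Recall that $\eps g_\eps=1-\pi_\eps\star1$. By induction, $w_n\le w_{n+1}\le\|u_0\|_\infty$ and $\sup_t\|\Phi(w_n(t))\|_1<\infty$. The limit $u_\eps=\lim_nw_n$ solves
\begin{equation}\label{eq:approx}
D_\eps(u_\eps-u_0)+L_\eps u_\eps^m=0 .
\end{equation}
The iteration preserves the class of radially non-increasing functions, which is closed under convolution.

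For two data put $X_n(t)=\|(w_n-\tilde w_n)_+\|_1$, $Y_n(t)=\|(w_n^m-\tilde w_n^m)_+\|_1$ and $\Lambda=\|(u_0-\tilde u_0)_+\|_1$. The two differences have the same sign, so
\[
X_{n+1}+Y_{n+1}\le\pi_\eps\star X_n+Y_n+(1-\pi_\eps\star1)\Lambda .
\]
Summing, we see that the average $\bar X_n=\frac1n\sum_{i=1}^nX_i$ satisfies $\bar X_n-\Lambda\le\pi_\eps\star(\bar X_n-\Lambda)$. Since $\int_0^T\pi_\eps<1$ for every $T$, it follows that $\bar X_n\le\Lambda$. By Fatou's lemma, $u_\eps$ and $\tilde u_\eps$ satisfy \eqref{eq:contraction}. In particular,
\begin{equation}\label{eq:translation}
\|u_\eps(t)\|_1\le\|u_0\|_1,\qquad \|u_\eps(t,\cdot+y)-u_\eps(t)\|_1\le\|u_0(\cdot+y)-u_0\|_1 .
\end{equation}

\textbf{Limit as $\eps\to0$.} Let $\eps$ run along a sequence tending to zero. For $\psi\in C_c^\infty$ put $y_\eps(t)=\int(u_\eps(t)-u_0)\psi$. Both $y_\eps$ and $D_\eps y_\eps=-\int u_\eps^m\,\rho_\eps*L\psi$ are uniformly bounded. On the line $\lambda=1+i\xi$, the symbol of $D_\eps$ satisfies
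\[
\eps^{-1}|1-e^{-\eps\lambda^\alpha}|\ge\eps^{-1}(1-e^{-c\eps|\xi|^\alpha}),\qquad c=\cos(\alpha\pi/2).
\]
By Plancherel's theorem, the Fourier transforms of $e^{-t}y_\eps$ have $L^2(|\xi|>R)$ norm at most $CR^{-\alpha}$ when $\eps\le R^{-\alpha}$. Hence $(y_\eps)$ is precompact in $L^2(0,T)$ for all $T$.

Consequently the spatial mollifications $\psi*u_\eps$, which are uniformly Lipschitz in $x$, are precompact in $L^1_{loc}([0,\infty)\times\Rd)$. By \eqref{eq:translation}, so is $(u_\eps)$. We apply $I_\alpha$ to \eqref{eq:approx} and pass to the limit along an a.e.\ convergent subsequence, using \eqref{eq:time} and $L_\eps\psi\to L\psi$ in $L^1$. This gives \eqref{eq:weak}. For two data we take a common subsequence.
\end{proof}

\section{Uniqueness. Proof of Theorem \ref{thm:uniqueness}}

\subsection{An integral maximum principle}
For two solutions with the same datum, the difference $W=P-\tilde P$ satisfies $\dRL W\cdot LW=-(v-\tilde v)(u-\tilde u)\le0$. This is the monotonicity behind the method of Brezis and Crandall \cite{BrC}, but here the product need not be integrable. We localize it with an envelope, as in the Alexandrov--Bakelman--Pucci estimate and its parabolic version \cite{Kr}.

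\begin{lemma}\label{lem:abp}
Let $0<|\Omega|<\infty$. Let $W\in L^1(0,T;L^1+L^\infty)$ be bounded above, with $W\le0$ outside $(0,T)\times\Omega$. Then, for all $\eps<\eps_0(T,|\Omega|)$,
\[
\iint_{Q_T}W_+^2\le C\,T^\alpha|\Omega|^{2s/d}\iint_{\{W>0\}}(D_\eps W)_+(L_\eps W)_+ .
\]
\end{lemma}

\begin{proof}
\textbf{The envelope.} Put $V_0=W_+$ and $V_{n+1}=\one_\Omega\max\{W_+,\pi_\eps\star V_n,p_\eps*V_n\}$. This sequence increases to a bounded function $V\ge W_+$ such that
\[
V=\one_\Omega\max\{W_+,\ \pi_\eps\star V,\ p_\eps*V\}.
\]
In particular $V\in L^2(Q_T)$. If $x\notin\Omega$, then $D_\eps V=0$. If $x\in\Omega$, then $D_\eps V\ge0$ and $L_\eps V\ge0$, and both can be positive only where $V=W>0$. At such points $D_\eps V\le D_\eps W$ and $L_\eps V\le L_\eps W$, because $V\ge W$ everywhere. Therefore
\begin{equation}\label{eq:contact}
\iint_{Q_T}D_\eps V\,L_\eps V\le\iint_{\{W>0\}}(D_\eps W)_+(L_\eps W)_+ .
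\end{equation}

\textbf{Coercivity.} The operator $\pi_\eps\star$ has norm at most $\int_0^T\pi_\eps$ on $L^2(0,T)$. Hence $\operatorname{Re}\langle D_\eps y,y\rangle\ge g_\eps(T)\|y\|^2$ in that space. Using the unitary Fourier transform in $x$, we obtain
\[
\iint_{Q_T}D_\eps V\,L_\eps V\ge g_\eps(T)\int_0^T\!\!\int_\Rd\frac{1-e^{-\eps|\xi|^{2s}}}{\eps}\,|\widehat V(t,\xi)|^2\,d\xi\,dt .
\]
Since $V(t)$ vanishes outside $\Omega$, we have $|\widehat V(t,\xi)|^2\le(2\pi)^{-d}|\Omega|\,\|V(t)\|_2^2$. Choose $R$ with $|B_R||\Omega|=(2\pi)^d/2$. Then $\{|\xi|>R\}$ carries at least half of $\|\widehat V(t)\|_2^2$. For small $\eps$, the symbol is at least $R^{2s}/2$ on this set, and $g_\eps(T)\ge g(T)/2$ by \eqref{eq:time}. So the left-hand side of \eqref{eq:contact} is at least $\frac18g(T)R^{2s}\iint V^2$.
\end{proof}

\subsection{Comparison from above}

\begin{lemma}\label{lem:above}
Let $u$ be a solution in $Q_T$ with datum $\mu$, and let $\tilde u$ be a bounded solution with datum $p_\tau*\mu$. Then $P\le\tilde P+G_\tau*\mu$.
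\end{lemma}

\begin{proof}
Put $v^{(n)}=\one_{B_n}\min\{v,n\}$ and define the function of time
\[
\zeta_n=\|p_\tau\|_{q'}\,I_\alpha\big(\|v(\cdot)-v^{(n)}(\cdot)\|_q\big).
\]
Then $\zeta_n\to0$ in $L^1(0,T)$, and $D_\eps\zeta_n\ge0$ by \eqref{eq:time}. From \eqref{eq:parametrix} and $u\ge0$,
\[
P\le G_\tau*\mu+p_\tau*P\le G_\tau*\mu+\zeta_n+CT^\alpha n\,p_\tau*\one_{B_n}.
\]
The last term is bounded and tends to zero as $|x|\to\infty$. Thus, for $\eta>0$, Lemma~\ref{lem:abp} applies to
\[
W=P-\tilde P-G_\tau*\mu-\zeta_n-\eta
\]
with $\Omega$ a ball. Since $L(P-\tilde P-G_\tau*\mu)=\tilde u-u$, we have
\[
D_\eps W\le k_\eps\star(v-\tilde v)_+,\qquad L_\eps W\le\rho_\eps*(\tilde u-u)_+ .
\]
As $\eps\to0$, the first right-hand side converges in $L^1((0,T)\times\Omega)$. The second is bounded by $\sup\tilde u$ and converges in measure. Their product therefore tends in $L^1((0,T)\times\Omega)$ to $(v-\tilde v)_+(\tilde u-u)_+=0$. Hence $W\le0$, and we let $n\to\infty$ and $\eta\to0$.
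\end{proof}

\paragraph{The candidate for $P$.} For $j\ge1$, fix a bounded solution $u_j$ with datum $p_{1/j}*\mu$, and put
\[
\phi_j=G_{1/j}*\mu,\qquad \Pi_j=P_j+\phi_j,\qquad\text{so that}\quad L\Pi_j=\mu-u_j .
\]
Lemma~\ref{lem:above}, applied to $u_{j+1}$ and $u_j$ with $\tau=\frac1j-\frac1{j+1}$, gives $\Pi_{j+1}\le\Pi_j$. Let $\Pi=\lim_j\Pi_j$. By the same lemma, every solution with datum $\mu$ satisfies $P\le\Pi$. It remains to show that $P\ge\Pi$, since then $u=\mu-L\Pi$ is determined.

Fix a finite $r>\max\{q,1/\alpha\}$. H\"older's inequality gives
\[
P_1(t,x)\le\Psi_0(x):=C(T)\|v_1(\cdot,x)\|_{L^r(0,T)},
\]
and $\Psi_0\in L^r\cap L^\infty$ because $v_1\in L^q(Q_T)\cap L^\infty(Q_T)$. With $\Psi=\Psi_0+G*\mu$ we obtain, for all $j$,
\begin{equation}\label{eq:Psi}
\Pi_j\le\Psi,\qquad \int_0^Tv_j\,dt=\int_0^Tg(T-t)P_j(t)\,dt\le C(T)\Psi .
\end{equation}

\subsection{Comparison from below}
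Let $u$ be a solution with datum $\mu$. Fix $\eta>0$ and a set $\Omega\supset\{\Psi>\eta\}$ of finite positive measure. Note that $\Psi\in L^1(\Omega)$. By Fubini's theorem, almost every $h\in(0,T)$ satisfies
\begin{equation}\label{eq:goodh}
\int_h^T(t-h)^{-\alpha}\|u(t)\|_1\,dt<\infty .
\end{equation}
Fix such an $h$, and let $\theta\in(0,1)$. In what follows $C$ does not depend on $\theta$, $j$ or $\eps$.

\paragraph{A lower bound for $P$.} Choose $\eps_1$ with $\int_0^h\pi_{\eps_1}\ge1-\theta$. By \eqref{eq:time} we have $P\ge\pi_{\eps_1}\star P$, and by \eqref{eq:parametrix} we have $P\ge G*\mu-G*u$. Combining the two,
\begin{equation}\label{eq:lower}
P(t)\ge(1-\theta)\,G*\mu-G*F\quad\text{for } t>h,\qquad F=\|\pi_{\eps_1}\|_{L^\infty}\int_0^Tu\,dt\in L^1(\Rd).
\end{equation}

\paragraph{The barrier.} Choose $\ell>0$ with $\|(F-\ell)_+\|_1\le\theta$, and put $\nu=2\theta\mu+(F-\ell)_+$. Then $\|\nu\|\le C\theta$. Consider
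\[
W(t)=\Pi_j(t-h)-P(t)-G*\nu-\eta,
\]
recalling that $\Pi_j(t-h)=0$ for $t<h$. Clearly $W\le0$ if $t<h$ or $x\notin\Omega$. For $t>h$, we use \eqref{eq:Psi}, \eqref{eq:lower} and $G*F\le\ell+G*(F-\ell)_+$ to get
\[
W\le\|\Psi_0\|_\infty+\ell-\theta\,G*\mu .
\]
Hence $W$ is bounded above, and
\[
\{W>0\}\subset S:=(h,T)\times\big\{x\in\Omega:\ \theta\,G*\mu(x)\le\|\Psi_0\|_\infty+\ell\big\}.
\]
The set $S$ does not depend on $j$, and $G*\mu$ is bounded on it.

\paragraph{Limit as $\eps\to0$.} Put $X=(v_j(\cdot-h)-v)_+$ and $Y=(u-u_j(\cdot-h))_+$, so that $XY=0$. We have $L(G*\nu)\ge-p_1*\nu\ge-C\theta$. Together with \eqref{eq:parametrix} and \eqref{eq:time}, this gives on $S$
\[
D_\eps W\le k_\eps\star X+2(t-h)^{-\alpha}\phi_j,\qquad L_\eps W\le\rho_\eps*Y+C\theta .
\]
The functions $k_\eps\star X$ are bounded uniformly in $\eps$ and converge to $X$ in measure on $S$. By \eqref{eq:goodh}, $\rho_\eps*Y\to Y$ in $L^1(S;(t-h)^{-\alpha}dt\,dx)$. So Lemma~\ref{lem:abp} yields
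\[
\iint_{Q_T}W_+^2\le C\theta\iint_SX+C\iint_S(t-h)^{-\alpha}\phi_j\,(u+1).
\]

\paragraph{Conclusion.} By \eqref{eq:Psi}, $\iint_SX\le C\int_\Omega\Psi\le C$. On $S$ the functions $\phi_j\le G*\mu$ are uniformly bounded. They decrease to zero a.e., since $\|\phi_j\|_1=M/j$. Thus the last integral vanishes as $j\to\infty$, by \eqref{eq:goodh} and dominated convergence. Since $\Pi\le\Pi_j$, we obtain
\[
\iint_{Q_T}\big(\Pi(t-h)-P(t)-G*\nu-\eta\big)_+^2\le C\theta .
\]
As $\theta\to0$ we have $G*\nu\to0$ in $L^1$, and Fatou's lemma gives $\Pi(t-h)\le P(t)+\eta$ a.e. We let $h\to0$, using continuity of translations in $L^1_{loc}$, and then $\eta\to0$. This gives $\Pi\le P$. \qed

\section{Measure data. Proof of Theorem \ref{thm:existence}}

\subsection{Regularity in time}
Put $\kappa=\alpha/|m-1|$ if $m\ne1$, and $\kappa=\alpha d/(2s)$ if $m=1$. We call a global solution \emph{regular} if, for all $0<r<t$,
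\begin{gather}
\|u(t)\|_1\le M,\qquad \|u(t)-u(r)\|_1\le2\kappa M\log(t/r),\label{eq:R1}\\
u(t)\ge(r/t)^\kappa u(r)\ \text{ if } m\ge1,\qquad u(r)\ge(r/t)^\kappa u(t)\ \text{ if } m<1 .\label{eq:R2}
\end{gather}
It will turn out that all solutions are regular.

\begin{lemma}\label{lem:BC}
The solutions of Lemma~\ref{lem:bounded} are regular, after modification on a null set of times.
\end{lemma}

\begin{proof}
For $m\ne1$ we use the homogeneity argument of B\'enilan and Crandall \cite{BeC}; compare \cite{BGI} for bounded domains. Let $\lambda>1$ and $c=\lambda^{\alpha/(m-1)}$. By Theorem~\ref{thm:uniqueness}, $c\,u(\lambda t)$ is the solution with datum $cu_0$. Then \eqref{eq:contraction} gives, for a.e.\ $t$, the ordering \eqref{eq:R2} between the times $t$ and $\lambda t$. It also gives $\|cu(\lambda t)-u(t)\|_1\le|c-1|M$, and so
\[
\|u(\lambda t)-u(t)\|_1\le2|c-1|M .
\]
Letting $\lambda\to1$, we see that $u$ has a representative that is $2\kappa M$-Lipschitz as a function of $\log t$.

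Let $m=1$. By \cite{Po}, the Mittag-Leffler function satisfies $E_\alpha(-y)=\int_0^\infty e^{-ry}\beta(r)\,dr$ for a probability density $\beta$. The Fourier transform then shows that the solution is $u(t)=\int_0^\infty p_{rt^\alpha}*u_0\,\beta(r)\,dr$. It has mass $M$. It satisfies \eqref{eq:R2} because $\tau^{d/2s}p_\tau$ is non-decreasing in $\tau$. Hence $\|cu(\lambda t)-u(t)\|_1=(c-1)M$ for $c=\lambda^\kappa$, and we conclude as before.
\end{proof}

\subsection{Estimates at a fixed time}
Because $\alpha<1$, the bound \eqref{eq:R1} controls the fractional derivative up to $t=0$. The equation becomes an elliptic problem at each time.

\begin{lemma}\label{lem:elliptic}
A regular solution satisfies, for every $t>0$,
\begin{gather}
Lv(t)=g(t)\mu-Du(t),\qquad \|Du(t)\|_1\le CMt^{-\alpha},\label{eq:elliptic}\\
\|v(t)\|_r\le C(r)\,(M^m+Mt^{-\alpha})\qquad\text{if } r=q \text{ or } q<r<1/m_c .\label{eq:Lr}
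\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:marchaud} gives the bound on $Du$. Applying $I_{1-\alpha}$ to \eqref{eq:weak} and differentiating gives the equation for a.e.\ $t$. For $q<r<1/m_c$, \eqref{eq:parametrix} and Young's inequality imply
\[
\|v(t)\|_r\le CMt^{-\alpha}\|G\|_r+C\|v(t)\|_q<\infty\qquad\text{for a.e. } t .
\]
If $m\le1$, then $\|v(t)\|_q\le M^m$. If $m>1$, interpolation gives $\|v(t)\|_1\le\eta\|v(t)\|_r+C(\eta)M^m$ for every $\eta>0$. In both cases \eqref{eq:Lr} follows for a.e.\ $t$, and then for all $t$ by Fatou's lemma.

For every $m$, the range in \eqref{eq:Lr} contains some $r_0\in(1,\infty)$. Since $u$ is continuous in $L^1$, the function $v$ is weakly continuous in $L^{r_0}$. As $Du$ is continuous in $L^1$, the equation holds for all $t$.
\end{proof}

When $m\le m_c$, estimate \eqref{eq:Lr} gives no more than $u(t)\in L^1$. The following lemma takes its place.

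\begin{lemma}\label{lem:equi}
Let $m<1$, and let $u$ be a regular solution with datum \eqref{eq:admissible}. Fix $t>0$ and put $Z=\frac1t\int_0^tP-H$. Then $\|LZ\|_1\le\|f\|_1+M$. For every $k>0$ and every measurable $A\subset\Rd$,
\[
\int_Au(t)\le C\int_{\{Z>k\}}|f|+Ct^{-\alpha/m}\int_A(k+|H|)^q .
\]
\end{lemma}

\begin{proof}
Averaging \eqref{eq:weak} gives $LZ=f-\frac1t\int_0^tu$. By \eqref{eq:R2},
\[
u(t)\le\frac Ct\int_0^tu,\qquad t^\alpha v(t)\le\frac Ct\int_0^tP=C(Z+H).
\]
On $\{Z>k\}$ we use the first inequality and \eqref{eq:kato}. On $A\cap\{Z\le k\}$ we use the second.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{lem:compact}
Let $u_n$ be regular solutions with data $\mu_n\to\mu$ narrowly. Assume that, for each $t>0$, the sequence $u_n(t)$ is equi-integrable on balls. Then there is a regular solution $u$ with datum $\mu$, and $u_n(t)\to u(t)$ in $L^1_{loc}$ for all $t>0$.
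\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elliptic}, the sequence $v_n(t)=G*Lv_n(t)+p_1*v_n(t)$ is precompact in $L^1_{loc}$. By Vitali's theorem, so is $u_n(t)$. By \eqref{eq:R1} and the Arzel\`a--Ascoli theorem, a subsequence converges in $L^1_{loc}$ for every $t>0$. The limit $u$ inherits \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:Lr}, and so $v\in L^q(Q_T)$.

Moreover, $v_n(t)\rightharpoonup v(t)$ in $L^{r_0}$, with norms bounded by $C(1+t^{-\alpha})$. By dominated convergence, $\int P_n(t)L\psi\to\int P(t)L\psi$ for $\psi\in C_c^\infty$. Hence $u$ is a solution. By Theorem~\ref{thm:uniqueness}, the whole sequence converges.
\end{proof}

\paragraph{Existence and contraction.} Condition \eqref{eq:admissible} is necessary, since \eqref{eq:weak} is such a decomposition. Note that $m>m_c$ is equivalent to $q<1/m_c$, except for no further restriction when $m\ge1$, where both hold. In this range $G\in L^q$, and every measure can be written as $\mu=p_1*\mu+L(G*\mu)$.

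Assume \eqref{eq:admissible}, and let $u_n$ be the regular solution with datum $p_{1/n}*\mu$. We check the hypothesis of Lemma~\ref{lem:compact} at a fixed $t$. If $m>m_c$, then \eqref{eq:Lr} bounds $u_n(t)$ in $L^{mr}$ for some $r$ with $mr>1$.

If $m\le m_c$, we apply Lemma~\ref{lem:equi} with $f_n=p_{1/n}*f$ and $H_n=p_{1/n}*H$. These converge in $L^1$ and $L^q$, respectively. The functions $Z_n$ are bounded in $L^q$, so $|\{Z_n>k\}|\le Ck^{-q}$. Choosing first $k$ large and then $|A|$ small makes $\int_Au_n(t)$ uniformly small.

In both cases we obtain a regular solution. Item 1 follows from \eqref{eq:contraction} and Fatou's lemma. By uniqueness, every solution is the restriction of a regular one.

\paragraph{Conservation of mass.} Let $\psi\in C_c^\infty$ with $\psi(0)=1$, and put $\psi_R=\psi(\cdot/R)$. Then
\begin{equation}\label{eq:cutoff}
\|L\psi_R\|_{q'}=CR^{\,d(1-m)_+-2s}.
\end{equation}
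If $m\ge m_c$ and $R\to\infty$, then $L\psi_R$ is bounded in $L^{q'}$ and tends to zero uniformly. Hence $\int P(t)L\psi_R\to0$, and \eqref{eq:weak} gives item 2.

\paragraph{Smoothing and stability.} Let $m>m_c$. By \eqref{eq:Lr} and interpolation, $\|u(1)\|_p\le C(M,p)$ for $1\le p<m/m_c$. Applying this to \eqref{eq:scaling} with $\lambda=t$ gives \eqref{eq:smoothing}.

If $\mu_n\to\mu$ narrowly, then \eqref{eq:Lr} and Lemma~\ref{lem:compact} give $u_n(t)\to u(t)$ in $L^1_{loc}$. The masses converge, so the convergence holds in $L^1(\Rd)$. By interpolation it holds in $L^p(\Rd)$. \qed

\section{Fundamental solutions. Proof of Theorem \ref{thm:fundamental}}\label{sec:fundamental}

\paragraph{Non-existence for $m\le m_c$.} Suppose that $M\delta_0=f+LH$ as in \eqref{eq:admissible}. Test with $\psi_R$ and let $R\to0$. By \eqref{eq:cutoff}, $L\psi_R$ is bounded in $L^{q'}$. It also tends to zero in $\mathcal D'$. Hence $M=\int f\psi_R+\int HL\psi_R\to0$, a contradiction.

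\paragraph{Self-similarity.} Let $m>m_c$. Theorems~\ref{thm:uniqueness} and~\ref{thm:existence} give a unique solution $u_M$, and it has mass $M$. It is radially non-increasing, being the limit of the solutions with data $Mp_{1/n}$. The scaling \eqref{eq:scaling} preserves the datum, and therefore the solution. This gives the self-similar form with $U=U_M=u_M(1)$. Since $U$ is monotone,
\begin{equation}\label{eq:monotone}
t\mapsto t^au_M(t,x)\text{ is non-decreasing},\qquad u_M(t,x)\le\frac{M}{|B_1||x|^d}.
\end{equation}
By \eqref{eq:elliptic}, $LU^m=g(1)M\delta_0-F$ with $F=Du_M(1)\in L^1$.

\paragraph{Continuity.} Let $|x_0|=z_0>0$. By \eqref{eq:monotone},
\[
u_M(1,x)-u_M(\sigma,x)\ge-CM(1-\sigma^a)|x|^{-d}\qquad\text{for } 0<\sigma<1.
\]
So \eqref{eq:marchaud} shows that $F$ is bounded below on $\{|x|>z_0/2\}$. From \eqref{eq:parametrix} we deduce
\[
U^m(x)\le p_\tau*U^m(x)+C\tau+CG_\tau(z_0/4)\qquad\text{for a.e. } x\in B_{z_0/4}(x_0).
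\]
Let $x\to x_0$ with $|x|<z_0$, and then let $\tau\to0$. The right-hand side tends to $\frac12(U^m(z_0^-)+U^m(z_0^+))$. Thus $U(z_0^-)\le U(z_0^+)$, and $U$ has no jump.

\paragraph{Behaviour at the origin.} By \eqref{eq:parametrix},
\[
U^m=g(1)MG-G*F+p_1*U^m ,
\]
and the last term is bounded. If $d<2s$, the other two are bounded as well. Let $d\ge2s$. Since $G$ is radially non-increasing, every bounded $\tilde F\in L^1$ satisfies
\[
\int_{B_z}|G*F|\le\|F-\tilde F\|_1\int_{B_z}G+\|\tilde F\|_\infty|B_z| .
\]
As $G/E\to1$ and $E\to\infty$ at the origin, it follows that $\int_{B_z}|U^m-g(1)ME|=o(z^dE(z))$ as $z\to0$. For $\lambda>1$, the value $U^m(z)$ lies between the averages of $U^m$ over $B_{\lambda z}\setminus B_z$ and over $B_z\setminus B_{z/\lambda}$. Letting $z\to0$ and then $\lambda\to1$ proves \eqref{eq:origin}.

\paragraph{The case $s=1$.} The solution constructed in \cite{GPV} has mass $M$ and satisfies \eqref{eq:veryweak} with $\mu=M\delta_0$. For $m>1$ it is also shown there that $\|v(t)\|_1=Ct^{2b-\alpha}$, which is integrable near $t=0$. So it is a solution in our sense, and it equals $u_M$.

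Now let $m_c<m<1$, let $U\ge0$ be any solution of \eqref{eq:profile} with mass $M$, and put $u=t^{-a}U(t^{-b}|x|)$. Substitute $y=\sigma r$ in \eqref{eq:profile} and rescale, using $am=\alpha+b(d-2)$. This gives
\[
v(t,x)=\int_{|x|}^\infty y^{1-d}\int_0^\infty g\big(t-(y/r)^{1/b}\big)\,U(r)r^{d-1}\,dr\,dy .
\]
Since $I_\alpha[g(\cdot-c)]=\one_{\{t>c\}}$, Tonelli's theorem yields
\[
P(t,x)=\int_{|x|}^\infty y^{1-d}\int_y^\infty u(t,r)\,r^{d-1}\,dr\,dy .
\]
This is finite for $x\neq0$, because $\|v(t)\|_q=M^m$ implies $P(t)\in L^q$. Thus $\Delta P=u$ away from the origin, and $-|\partial B_1|\,y^{d-1}\partial_yP\to M$ as $y\to0$. Hence $u-\Delta P=M\delta_0$, and $u=u_M$ by Theorem~\ref{thm:uniqueness}. So $U=U_M$ a.e., and then everywhere by \eqref{eq:profile}. \qed

\section{Large-time behaviour}

\subsection{Attraction. Proof of items 1 and 3 of Theorem \ref{thm:attraction}}
We use the rescaling method of \cite{FK,V07}. The datum of $u^\lambda$ is the image of $\mu$ under $x\mapsto\lambda^{-b}x$, which tends narrowly to $M\delta_0$ as $\lambda\to\infty$. By Theorem~\ref{thm:existence},
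\[
\lambda^{a(1-1/p)}\|u(\lambda)-u_M(\lambda)\|_p=\|u^\lambda(1)-u_M(1)\|_p\to0 .
\]

If $\mu=M\delta_{x_0}$, then $\|u(t)-u_M(t)\|_1=\varphi(t^{-b})$, where $\varphi(r)=\|U_M(\cdot-rx_0)-U_M\|_1$. The function $\varphi$ is subadditive and tends to $2M$ at infinity. Hence $\varphi(r)\ge cr$ for $r\le1$, which gives the lower bound $ct^{-b}$. If $d\le2s$, then $\gamma_*=b$ and we are done. If $d>2s$, we integrate over $B_{r|x_0|/4}$ and use \eqref{eq:origin}. This gives $\varphi(r)\ge cr^{d-(d-2s)/m}$ for small $r$, and we conclude from
\begin{equation}\label{eq:exponent}
b\Big(d-\frac{d-2s}m\Big)=\frac\alpha m .
\end{equation}

\subsection{The rate. Proof of item 2 of Theorem \ref{thm:attraction}}
The source $g(t)(\mu-M\delta_0)$ in the equation for $v-v_M$ is too large for a direct use of Kato's inequality. We remove it by adding a truncated potential to $v_M$. Let $\operatorname{supp}\mu\subset B_R$. Constants may now depend on $R$, $M$ and $\gamma$.

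\paragraph{A weighted estimate.} Put $\vartheta=\gamma/b<1$. We have $\vartheta<d(1-m_c/m)$: this is clear if $d\le2s$, and follows from \eqref{eq:exponent} otherwise. So $|x|^{-\vartheta}\in L^{p'}(B_1)$ for some $p<m/m_c$. Applying \eqref{eq:smoothing} to $u^\lambda(1)$ with $\lambda=t$, we get
\begin{equation}\label{eq:weighted}
\int_\Rd u(t)|x|^{-\vartheta}\le Ct^{-\gamma},\qquad \int_\Rd u_M(t)|x|^{-\vartheta}=c\,t^{-\gamma}\qquad\text{for all } t>0 .
\end{equation}

\paragraph{A truncated kernel.} There is $\varrho>0$ such that $U_M^m(z)\ge cz^{2s-d}$ for $z\le2\varrho$. This follows from \eqref{eq:origin} if $d>2s$, and from monotonicity otherwise. By scaling,
\begin{equation}\label{eq:vlower}
v_M(t,x)\ge c\,t^{-\alpha}|x|^{2s-d}\qquad\text{for } 0<|x|\le2\varrho t^b .
\end{equation}
Let $\chi\in C_c^\infty(B_\varrho)$ equal one near the origin, and put $K=\chi E$. Then $LK=\delta_0-J$, where $J=L((1-\chi)E)$.

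We claim that $J\in W^{1,1}(\Rd)$. A dyadic partition of unity gives
\[
\nabla((1-\chi)E)=\sum_{i\ge0}2^{i(2s-d-1)}\psi_i(2^{-i}\,\cdot),
\]
with $\psi_i$ supported in $B_2$ and bounded in $C^2$. The image of the $i$-th term under $L$ has $L^1$ norm at most $C2^{-i}$, so $\nabla J\in L^1$. Also $J=-LK=O(|x|^{-d-2s})$ for large $|x|$, and the claim follows.

\paragraph{The corrector.} Put $K_t=t^{b(2s-d)}K(t^{-b}\,\cdot)$, $J_t=t^{-a}J(t^{-b}\,\cdot)$, and
\[
\omega(t)=g(t)\,K_t*(\mu-M\delta_0).
\]
Since $\mu-M\delta_0$ has total mass zero, $\|J_t*(\mu-M\delta_0)\|_1\le C\min\{1,t^{-b}\}\le Ct^{-\gamma}$. By \eqref{eq:elliptic}, $L(v-v_M-\omega)$ is an integrable function, and
\begin{equation}\label{eq:error}
\big\|L(v-v_M-\omega)(t)+D(u-u_M)(t)\big\|_1\le Ct^{-\alpha-\gamma}.
\end{equation}
Next, $|\nabla K_t|+t|\partial_t\nabla K_t|\le C|x|^{2s-d-1}$. For $|x|\ge2R$, the mean value theorem and \eqref{eq:vlower} therefore give
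\begin{equation}\label{eq:omega}
|\omega|+t|\partial_t\omega|\le Ct^{-\alpha}|x|^{2s-d-1}\one_{\{|x|\le2\varrho t^b\}}\le\frac{C\,v_M}{|x|}.
\end{equation}
Fix a ball $B=B_{R_0}$, with $R_0\ge2R$, outside which $|\omega|\le v_M/2$ for all $t$. Define
\[
\hat u=(v_M+\omega)^{1/m}\ \text{ outside } B,\qquad \hat u=0\ \text{ in } B,\qquad e=\hat u-u_M .
\]

\paragraph{Size of the correction.} We claim that
\begin{equation}\label{eq:e}
\|e(t)\|_1\le Ct^{-\gamma},\qquad \|e(t)-e(r)\|_1\le C\int_r^t\tau^{-\gamma-1}\,d\tau\qquad\text{for } 0<r<t .
\end{equation}
Fix $x\notin B$. Then $e(t,x)=0$ as long as $2\varrho t^b\le|x|$. From that time on, $u_M>0$ and $e=\Xi(u_M,\omega)$, where $\Xi(y,\omega)=(y^m+\omega)^{1/m}-y$. For $|\omega|\le y^m/2$ we have
\[
|\Xi|\le Cy^{1-m}|\omega|,\qquad|\partial_y\Xi|\le Cy^{-m}|\omega|,\qquad|\partial_\omega\Xi|\le Cy^{1-m}.
\]
The function $u_M(\cdot,x)$ is continuous. By \eqref{eq:monotone} it has locally bounded variation, with $|du_M|\le du_M+2a\,u_M\,dt/t$. The chain rule and \eqref{eq:omega} now give $|e|\le C|x|^{-\vartheta}u_M$ and
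\[
|e(t)-e(r)|\le C|x|^{-\vartheta}\Big[u_M(t)-u_M(r)+(2a+1)\int_r^tu_M(\tau)\frac{d\tau}\tau\Big].
\]
Both bounds also hold in $B$, where $e=-u_M$. We integrate in $x$ and use \eqref{eq:weighted}, noting that $\int(u_M(t)-u_M(r))|x|^{-\vartheta}\le0$. This proves \eqref{eq:e}. By Lemma~\ref{lem:marchaud}, $\|De(t)\|_1\le Ct^{-\alpha-\gamma}$.

\paragraph{A fractional differential inequality.} Let $\varsigma=1$ if $m\ge1$, and $\varsigma=-1$ if $m<1$. Put
\[
w=\varsigma(u-\hat u),\qquad Z=\varsigma(v-v_M-\omega),\qquad y(t)=\int_{\Rd\setminus B}w_+(t).
\]
By \eqref{eq:kato}, \eqref{eq:error} and the bound on $De$,
\begin{equation}\label{eq:Dw}
\int_{\{Z(t)>0\}}Dw(t)\le Ct^{-\alpha-\gamma}.
\end{equation}
In $B$ we have $w=\varsigma u$. The sign was chosen so that \eqref{eq:R2} and \eqref{eq:marchaud} give there
\[
Dw(t)\ge-g(t)\Big[u(t)+\alpha\int_0^1\frac{1-\sigma^\kappa}{(1-\sigma)^{1+\alpha}}\big(u(t)+u(\sigma t)\big)\,d\sigma\Big].
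\]
By \eqref{eq:weighted}, the contribution of $B$ to \eqref{eq:Dw} is at least $-Ct^{-\alpha-\gamma}$. Outside $B$, the functions $Z$ and $w$ have the same sign, and \eqref{eq:marchaud} shows that $\one_{\{w(t)>0\}}Dw(t)\ge D(w_+)(t)$. Hence
\[
Dy(t)\le Ct^{-\alpha-\gamma}.
\]
By \eqref{eq:R1} and \eqref{eq:e}, Lemma~\ref{lem:marchaud} applies to $y$. Since $\alpha+\gamma<1$, we obtain $y=I_\alpha Dy\le Ct^{-\gamma}$. Finally, $u(t)$ and $u_M(t)$ have the same mass, so
\[
\tfrac12\|u(t)-u_M(t)\|_1=\int_\Rd\big(\varsigma(u-u_M)(t)\big)_+\le y(t)+\int_Bu(t)+\|e(t)\|_1\le Ct^{-\gamma}.
\]
This completes the proof of Theorem~\ref{thm:attraction}. \qed

\subsection{Bounded sets. Proof of Theorem \ref{thm:inner}}
By Lemma~\ref{lem:space} and \eqref{eq:elliptic},
\begin{equation}\label{eq:inner}
t^\alpha v(t)=g(1)\,E*\mu-E*F_t,\qquad F_t=t^\alpha Du(t),\qquad\|F_t\|_1\le CM .
\end{equation}
We first show that $u(t)\to0$ in $L^1_{loc}$. Since $E\in L^1+L^\infty$, \eqref{eq:inner} gives $v(t)\to0$ in $L^1_{loc}$, which suffices if $m\ge1$. If $m<1$, we use Lemma~\ref{lem:equi} with $A$ a ball and $k=t^{\alpha/2}$. There $Z=E*LZ$ is bounded in $L^1+L^\infty$ uniformly in $t$, so $|\{Z>k\}|\to0$. Both terms in that lemma therefore tend to zero.

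Now \eqref{eq:marchaud}, \eqref{eq:R1} and dominated convergence in $\sigma$ give $F_t\to0$ in $L^1_{loc}$. For any ball $A$, the function $E*\one_A$ is bounded and vanishes at infinity. Hence $\int_A|E*F_t|\le\int(E*\one_A)|F_t|\to0$. \qed

\section{Extensions and open problems}

\paragraph{The rate for $\alpha$ close to one.} We do not know the optimal exponent when $\gamma_*>1-\alpha$ and $m\neq1$. The restriction $\gamma<1-\alpha$ comes from the last integration, where $I_\alpha$ damps an early error only like $t^{\alpha-1}$. We have not treated the endpoint $\gamma=\gamma_*$.

\paragraph{Tails for $s<1$.} The free boundary and the tails of $U_M$ are described in \cite{GPV} for $s=1$. For $s<1$ we expect power tails for every $m>m_c$, as in the case $\alpha=1$ \cite{V14}.

\paragraph{Wider classes of solutions.} The proof of Theorem~\ref{thm:uniqueness} uses $u\ge0$ in both comparisons, so it does not cover signed measures. For $m>1$ and $s=1$, it would also be of interest to weaken $u^m\in L^1(Q_T)$ to local integrability.

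\begin{thebibliography}{99}\small

\bibitem{BP} P. Baras and M. Pierre. Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires. \emph{Ann. Inst. Fourier} 34 (1984), 185--206.

\bibitem{BeC} Ph. B\'enilan and M. G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BGI} M. Bonforte, M. Gualdani, and P. Ibarrondo. Time-fractional porous medium type equations: sharp time decay and regularization. Preprint, 2024.

\bibitem{BrC} H. Brezis and M. G. Crandall. Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$. \emph{J. Math. Pures Appl.} 58 (1979), 153--163.

\bibitem{BF} H. Brezis and A. Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.} 62 (1983), 73--97.

\bibitem{Bu} C. Bucur. Some observations on the Green function for the ball in the fractional Laplace framework. \emph{Commun. Pure Appl. Anal.} 15 (2016), 657--699.

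\bibitem{COPS} J. Caballero, H. Okrasi\'nska-P\l ociniczak, \L. P\l ociniczak, and K. Sadarangani. Barenblatt solutions for the time-fractional porous medium equation: approach via integral equations. arXiv:2507.19217.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os, and N. Wolanski. A heat equation with memory: large-time behavior. \emph{J. Funct. Anal.} 281 (2021), 109174.

\bibitem{dTEJ} F. del Teso, J. Endal, and E. R. Jakobsen. Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type. \emph{Adv. Math.} 305 (2017), 78--143.

\bibitem{FK} A. Friedman and S. Kamin. The asymptotic behavior of gas in an $n$-dimensional porous medium. \emph{Trans. Amer. Math. Soc.} 262 (1980), 551--563.

\bibitem{GPV} D. G\'omez-Castro, \L. P\l ociniczak, and J. L. V\'azquez. Self-similar solutions to the time-fractional Porous-Medium Equation. arXiv:2604.09281.

\bibitem{GMP} G. Grillo, M. Muratori, and F. Punzo. Fractional porous media equations: existence and uniqueness of weak solutions with measure data. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 3303--3335.

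\bibitem{Gr} G. Gripenberg. Volterra integro-differential equations with accretive nonlinearity. \emph{J. Differential Equations} 60 (1985), 57--79.

\bibitem{Ka} M. Kametaka. Large-time behavior and asymptotic profiles for time-fractional nonlinear diffusion equations via entropy methods. arXiv:2611.09858.

\bibitem{KK} M. Kametaka and T. Kawakami. Existence and uniqueness of $L^1$-solutions to time-fractional nonlinear diffusion equations. arXiv:2601.15618.

\bibitem{KSZ} J. Kemppainen, J. Siljander, and R. Zacher. Representation of solutions and large-time behavior for fully nonlocal diffusion equations. \emph{J. Differential Equations} 263 (2017), 149--201.

\bibitem{Kr} N. V. Krylov. Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation. \emph{Siberian Math. J.} 17 (1976), 226--236.

\bibitem{Pi82} M. Pierre. Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure. \emph{Nonlinear Anal.} 6 (1982), 175--187.

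\bibitem{Pi87} M. Pierre. Nonlinear fast diffusion with measures as data. In \emph{Nonlinear Parabolic Equations: Qualitative Properties of Solutions}, Pitman Res. Notes Math. 149, 1987, 179--188.

\bibitem{Po} H. Pollard. The completely monotonic character of the Mittag-Leffler function $E_a(-x)$. \emph{Bull. Amer. Math. Soc.} 54 (1948), 1115--1116.

\bibitem{Sa} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press, 1999.

\bibitem{SW} K. Schmitz and P. Wittbold. Entropy solutions for time-fractional porous medium type equations. arXiv:2302.06399.

\bibitem{V07} J. L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford Univ. Press, 2007.

\bibitem{V14} J. L. V\'azquez. Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type. \emph{J. Eur. Math. Soc.} 16 (2014), 769--803.

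\bibitem{WWZ} P. Wittbold, P. Wolejko, and R. Zacher. Bounded weak solutions of time-fractional porous medium type and more general nonlinear and degenerate evolutionary integro-differential equations. arXiv:2008.10919.

\end{thebibliography}

\end{document}
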